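# Noncommutative geodesics from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs showed that his geodesic equation for a noncommutative algebra is equivalent to a velocity equation together with an algebraic constraint. We prove this theorem from a single product-rule identity, valid on every bimodule. The proof uses no general lemma on derivatives of module maps and no braid relation. The same viewpoint recovers classical geodesics and shortens the proofs of Beggs's results on the evolution of the constraint and of the reality condition.

## 1. The theorem and its known proofs

Let $A$ be a unital complex algebra with a first-order calculus $(\Omega,d)$. Thus $\Omega$ is an $A$-bimodule, $d:A\to\Omega$ is a derivation, and the forms $a\,da'$ span $\Omega$. Tensor products of forms are over $A$, so the elements $\xi\otimes da$ span $\Omega\otimes\Omega$.

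Fix a left bimodule connection $\nabla:\Omega\to\Omega\otimes\Omega$ with invertible braiding. This means that $\sigma$ is a bimodule automorphism of $\Omega\otimes\Omega$ and
$$
\nabla(a\xi)=da\otimes\xi+a\nabla\xi,\qquad 
\nabla(\xi a)=(\nabla\xi)a+\sigma(\xi\otimes da). \tag{1}
$$

Let $B=C^\infty(\mathbb R,\mathbb C)$ and $\Omega_B=B\,dt$. Any open interval may replace $\mathbb R$. A *connection* on a $B$-$A$-bimodule $M$ is a linear map $\nabla_M:M\to\Omega_B\otimes_BM$, together with a bimodule map $\sigma_M:M\otimes_A\Omega\to\Omega_B\otimes_BM$, such that
$$
\nabla_M(fm)=df\otimes m+f\nabla_Mm,\qquad 
\nabla_M(ma)=(\nabla_Mm)a+\sigma_M(m\otimes da).
$$
Give $\Omega_B$ the trivial connection. The domain and codomain of $\sigma_M$ then carry the tensor product connections
$$
\nabla'(m\otimes\xi)=\nabla_Mm\otimes\xi+(\sigma_M\otimes\mathrm{id})(m\otimes\nabla\xi),\qquad 
\nabla''(dt\otimes m)=dt\otimes\nabla_Mm .
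$$
The *geodesic equation* of [1] is
$$
\nabla\!\!\nabla(\sigma_M):=\nabla''\sigma_M-(\mathrm{id}\otimes\sigma_M)\nabla'=0. \tag{2}
$$

The central result of [1] is its Proposition 5.2, which is parts (b) and (c) below. Part (a) is its Proposition 5.1. Maps such as $d,\nabla,\sigma,K$ are extended $B$-linearly to time-dependent arguments, and an overdot denotes $\partial_t$.

**Theorem 1 (Beggs).** *Let $M=B\otimes_{\mathbb C}A$.*

*(a) Connections on $M$ correspond to pairs $(b,K)$, where $b\in M$ and $K:\Omega\to M$ is right $A$-linear, by*
$$
\nabla_Mc=dt\otimes\big(\dot c+bc+K(dc)\big),\qquad \sigma_M(c\otimes\xi)=dt\otimes K(c\xi).
$$

*(b) Put $S=K(K\otimes\mathrm{id})$. Then $\nabla\!\!\nabla(\sigma_M)=0$ if and only if the auxiliary condition*
$$
S\sigma=S \tag{A}
$$
*holds and, for every $\xi\in\Omega$, so does the velocity equation*
$$
\dot K(\xi)=K(b\xi)-bK(\xi)+S\sigma^{-1}\nabla\xi-K\big(dK(\xi)\big). \tag{V}
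$$

*(c) Whether or not (A) holds, (V) for $\xi$ implies (V) for $\xi a$, for all $a\in A$. So it suffices to check (V) on right generators of $\Omega$.*

### Known proofs

The proof of (b) and (c) in [1] has four steps:

1. Prove a general criterion for the covariant derivative of a bimodule map to be a bimodule map [1, Proposition 2.6].
2. Expand (2) in terms of $b$ and $K$.
3. Apply the criterion to the braidings of the two tensor product connections. This gives a mixed braid relation, which reduces to (A).
4. Verify (c) by a separate calculation.

The shortest proof of (b) that I know is that of Beggs and Majid [2, Proposition 2.2]. It follows steps 1–3 in right-handed conventions and refers to their book [5] for step 1.

In [3, Lemma 2.1] they refine step 3, for a general time algebra. They identify the braid defect as the obstruction to linearity, and correct for it using a second connection on the bimodule. That argument also starts from a general formula quoted from [5].

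Letting 1-forms act as operators is an idea that Beggs and Majid use for the Schrödinger representation; see [2, §3] and [4, §2.2].

### What is new

The contribution is a simpler proof. We let forms act on an arbitrary $M$ and introduce $b$ and $K$ only at the end. Steps 1, 3 and 4 are then replaced by one identity, $(\star)$ below, which is read directly from the Leibniz rules. Its two cases give (A) and (c). They play the roles of the two parts of [3, Lemma 2.1], but need neither tensor product braidings nor a second connection.

Section 2 is the complete proof, and it applies to every bimodule $M$. Sections 3–5 are not needed for Theorem 1. They prove the accompanying results of [1] by the same method. No result of [1]–[5] is used in any proof.

## 2. Proof of the theorem

Let $M$ be any $B$-$A$-bimodule with a connection. Since $dt$ is a basis of $\Omega_B$, we may write
$$
\nabla_Mm=dt\otimes Dm,\qquad \sigma_M(m\otimes\xi)=dt\otimes m\cdot\xi .
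$$
Put $m\cdot a=ma$, $\ m\cdot(\xi\otimes\eta)=(m\cdot\xi)\cdot\eta$, and so on. This is well defined because $\sigma_M$ is a bimodule map on $M\otimes_A\Omega$. It gives a $B$-linear right action on $M$ of the tensor algebra $T=A\oplus\Omega\oplus\Omega^{\otimes2}\oplus\cdots$.

The axioms of a connection now read
$$
D(fm)=\dot fm+fDm,\qquad D(m\cdot a)=Dm\cdot a+m\cdot da. \tag{3}
$$
Definition (2) reads, term by term, $\nabla\!\!\nabla(\sigma_M)(m\otimes\xi)=dt\otimes dt\otimes E(m,\xi)$, where
$$
E(m,\xi)=D(m\cdot\xi)-Dm\cdot\xi-m\cdot\nabla\xi. \tag{4}
$$
So the geodesic equation says that the product rule (3) extends from functions to 1-forms, with $\nabla$ in place of $d$.

By (1) and (3),
$$
E(fm,\xi)=fE(m,\xi),\qquad E(m\cdot a,\xi)=E(m,a\xi). \tag{5}
$$
Hence the geodesic equation holds as soon as $E(m,-)=0$ for all $m$ in a set of bimodule generators of $M$.

**Theorem 2.** *Fix $m\in M$. Then $E(m,-)=0$ if and only if both*
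$$
m\cdot\sigma x=m\cdot x\quad\text{for all }x\in\Omega\otimes\Omega, \tag{A$'$}
$$
$$
D(m\cdot\xi)=Dm\cdot\xi+m\cdot\sigma^{-1}\nabla\xi\quad\text{for all }\xi\in\Omega. \tag{V$'$}
$$
*In any case, the forms $\xi$ satisfying the equation in (V′) make up a right submodule of $\Omega$.*

*Proof.* For $\tau=\mathrm{id}$ or $\tau=\sigma^{-1}$, put
$$
E_\tau(\xi)=D(m\cdot\xi)-Dm\cdot\xi-m\cdot\tau\nabla\xi .
$$
Replace $\xi$ by $\xi a$. Applying (3) to the element $m\cdot\xi$ in the first term, and (1) in the last, gives
$$
\boxed{\,E_\tau(\xi a)=E_\tau(\xi)\cdot a+m\cdot(\mathrm{id}-\tau\sigma)(\xi\otimes da).\,} \tag{$\star$}
$$
For $\tau=\sigma^{-1}$ the last term vanishes. So $E_{\sigma^{-1}}$ is right $A$-linear, and its kernel is a submodule.

For $\tau=\mathrm{id}$, the identity shows that $E_{\mathrm{id}}=0$ forces (A′), since the $\xi\otimes da$ span $\Omega\otimes\Omega$. Whenever (A′) holds we have $E_{\mathrm{id}}=E_{\sigma^{-1}}$. This proves both directions. ∎

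*Proof of Theorem 1.* The bimodule $B\otimes A$ is generated by $1$. Put $b=D1$ and $K(\xi)=1\cdot\xi$. Then $c\cdot\xi=K(c\xi)$, and (3) gives $Dc=\dot c+bc+K(dc)$. Conversely, for any pair $(b,K)$ these formulas define a bimodule map $\sigma_M$ and satisfy (3), because $K(d(ca))=K(dc)a+K(c\,da)$. This proves (a).

Since $1\cdot x=Sx$ for $x\in\Omega\otimes\Omega$, conditions (A′) and (V′) at $m=1$ are exactly (A) and (V). Theorem 2 gives (b) and (c). ∎

## 3. Classical geodesics

Both classical cases of the geodesic equation in [1, §3 and Example 5.4] can be read from (4). Let $A=C^\infty(X)$, where $X$ is a manifold with a linear connection, and use the convention $(\nabla\xi)(u,v)=(\nabla_u\xi)(v)$.

**A single curve.** For $\gamma:\mathbb R\to X$, take $M=B$ with $m\cdot a=m\,(a\circ\gamma)$ and $D=\partial_t$. Then $m\cdot\xi=m\,\xi(\dot\gamma)$, and
$$
E(m,\xi)=m\big(\partial_t[\xi(\dot\gamma)]-(\nabla_{\dot\gamma}\xi)(\dot\gamma)\big)=m\,\xi(\nabla_{\dot\gamma}\dot\gamma).
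$$
So (2) holds exactly when $\gamma$ is a geodesic.

**A velocity field.** Take $M=B\otimes A$ or $M=C^\infty(\mathbb R\times X)$, with $D=\partial_t+K+b$ for a time-dependent vector field $K$. Then $m\cdot\xi=m\,\xi(K)$, and
$$
E(m,\xi)=m\big((\partial_t+K)[\xi(K)]-(\nabla_K\xi)(K)\big)=m\,\xi(\dot K+\nabla_KK).
$$
For real $K$, the vector $\dot K+\nabla_KK$ is the acceleration of the integral curves of $K$. So (2) holds exactly when all these curves are geodesics. Here $\sigma$ is the flip, and (A) is automatic.

## 4. Evolution of the auxiliary condition

Let $M=B\otimes A$. Write $K$ also for the contraction $K\otimes\mathrm{id}\otimes\cdots\otimes\mathrm{id}$. Then $1\cdot x=K^nx$ for $x\in\Omega^{\otimes n}$, and $S=K^2$.

Put $\sigma_1=\sigma\otimes\mathrm{id}$ and $\sigma_2=\mathrm{id}\otimes\sigma$. The tensor product connection on $\Omega\otimes\Omega$ and the derivative of $\sigma$ are
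$$
\nabla(\xi\otimes\eta)=\nabla\xi\otimes\eta+\sigma_1(\xi\otimes\nabla\eta),\qquad 
\nabla\!\!\nabla(\sigma)=\nabla\circ\sigma-\sigma_2\circ\nabla .
$$
Let $G=S(\sigma-\mathrm{id})$ be the defect in (A), let $H=G\sigma^{-1}$, and let $L_b$ be left multiplication by $b$.

**Proposition 3** ([1, Corollary 5.3]). *If (V) holds, then*
$$
\dot G=GL_b-L_bG-K\,d\,G+K^3\,\nabla\!\!\nabla(\sigma)+GK\nabla-\big(K(H\otimes\mathrm{id})\nabla+H\nabla K\big)(\sigma-\mathrm{id}),
$$
*where juxtaposition denotes composition.*

*Proof.* Define $E(m,x)$ for $x\in\Omega\otimes\Omega$ by the same formula (4). Adding and subtracting $D(m\cdot\xi)\cdot\eta$ gives
$$
E(m,\xi\otimes\eta)=E(m\cdot\xi,\eta)+E(m,\xi)\cdot\eta+m\cdot(\mathrm{id}-\sigma_1)(\xi\otimes\nabla\eta).
$$
Take $m=1$. Equation (V) says that $E(1,\xi)=1\cdot(\sigma^{-1}-\mathrm{id})\nabla\xi=-H\nabla\xi$. By (5), the first term on the right is therefore $-H\nabla(K(\xi)\eta)$. The other two add up to $1\cdot(\sigma_1^{-1}-\mathrm{id})\nabla(\xi\otimes\eta)$. Hence
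$$
D(Sx)-S(bx)-K^3\nabla x=-H\nabla Kx-K(H\otimes\mathrm{id})\nabla x .
$$
Now put $x=(\sigma-\mathrm{id})y$. Left linearity of $\sigma$ gives $S(bx)=G(by)$ and $K\sigma_2=\sigma K$. The remaining terms on the left become
$$
D(Sx)=\dot Gy+b\,Gy+K(dGy),\qquad K^3\nabla x=K^3\,\nabla\!\!\nabla(\sigma)y+GK\nabla y .
$$
Substituting these gives the formula. ∎

If $K^3\,\nabla\!\!\nabla(\sigma)=0$ at all times, this equation is linear and homogeneous in $G$. As observed in [1], (A) then propagates from its initial value whenever solutions are unique, for example when $\dim A<\infty$.

## 5. Inner products and reality

Let $A$ be a $*$-algebra, and suppose that $*$ extends to $\Omega$ by $(a\,da')^*=d(a'^*)\,a^*$. Extend it to $T$ by $(xy)^*=y^*x^*$.

Give $M=B\otimes A$ a $B$-valued Hermitian form, $B$-linear in the first variable, with $\langle m\cdot a,n\rangle=\langle m,n\cdot a^*\rangle$. As in [1], assume that $\langle a,a'\rangle$ is independent of time for $a,a'\in A$. Positivity is not needed.

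Define the $B$-sesquilinear forms
$$
h(m,n)=\partial_t\langle m,n\rangle-\langle Dm,n\rangle-\langle m,Dn\rangle,
$$
$$
r_x(m,n)=\langle m\cdot x,n\rangle-\langle m,n\cdot x^*\rangle\qquad(x\in T).
$$
The connection *preserves the inner product* if $h=0$. Beggs's *divergence* and *reality* conditions require, for all $a\in A$ and $\xi\in\Omega$,
$$
-h(a,1)=\langle ba+K(da)+ab^*,1\rangle=0, \tag{Div}
$$
$$
r_{\xi^*}(1,1)=\langle K(\xi^*)-K(\xi)^*,1\rangle=0. \tag{Real}
$$

**Proposition 4.**

*(a) At any given time, $h$ vanishes if and only if (Div) and (Real) hold. In that case every $r_x$ vanishes at that time.*

*(b) If $h=0$ and $Dm=0$, then $\phi(a)=\langle m\cdot a,m\rangle$ satisfies $\dot\phi(a)=\langle m\cdot da,m\rangle$. In particular, $\phi(1)$ is constant.*

*(c) Suppose that (A) and (V) hold and that $\sigma^{-1}\nabla(\xi^*)=(\nabla\xi)^*$ for all $\xi$. If (Div) and (Real) hold at time $t_0$, then $\partial_t\langle K(\xi^*)-K(\xi)^*,1\rangle=0$ at $t_0$.*

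*(d) If, in addition, $\dim\Omega<\infty$ and (Div) holds at all times, then (Real) holds at all times.*

Parts (a)–(c) contain [1, Propositions 6.4–6.6], and the equivalence in (a) is stated in [2, Proposition 2.4]. Part (d) integrates the infinitesimal statement (c). For twisted traces, [3, §4] studies reality under a weaker auxiliary condition, which we do not treat.

*Proof.* Directly from the definition,
$$
r_a=0\quad(a\in A),\qquad r_{xy}(m,n)=r_y(m\cdot x,n)+r_x(m,n\cdot y^*). \tag{6}
$$
Say that $x\in T$ *has derivative* $y\in T$ if $D(m\cdot x)=Dm\cdot x+m\cdot y$ for all $m$. Suppose that $x$ has derivative $y$ and $x^*$ has derivative $y^*$. Differentiating the two terms of $r_x$ gives
$$
\partial_t\,r_x(m,n)=r_x(Dm,n)+r_x(m,Dn)+r_y(m,n)+h(m\cdot x,n)-h(m,n\cdot x^*). \tag{7}
$$
By (3), this applies to $(x,y)=(a,da)$, where it becomes
$$
h(m,n\cdot a^*)=h(m\cdot a,n)+r_{da}(m,n). \tag{8}
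$$

(a) Evaluate everything at the given time. If $h=0$, then (Div) holds and (8) gives $r_{da}=0$. Since $A$ and $dA$ generate $T$, (6) gives $r_x=0$ for all $x$. This includes (Real).

Conversely, (6) gives $r_\xi(a,a')=r_{a\xi a'^*}(1,1)$, so (Real) makes every $r_\xi$ vanish. Then (8) with $n=1$, together with (Div), gives $h(m,a^*)=0$. Hence $h=0$.

(b) Expand $h(m\cdot a,m)=0$ using (3).

(c) By Theorem 1, $E=0$, so $\xi$ has derivative $\nabla\xi$. By Theorem 2, $\xi^*$ has derivative $\sigma^{-1}\nabla(\xi^*)=(\nabla\xi)^*$. Thus (7) applies to $(x,y)=(\xi,\nabla\xi)$ for every $\xi$. By (a), each term on its right vanishes at $t_0$. Take $m=n=1$ and replace $\xi$ by $\xi^*$.

(d) Put $\rho(\xi)=r_\xi(1,1)$, and use the same instance of (7) with $m=n=1$. By (6), each $r$-term on the right is a $B$-linear combination of values of $\rho$. The same is true of the $h$-terms, because (8) and (Div) give $h(m,a^*)=r_{da}(m,1)$. So $\rho$ solves a homogeneous linear ordinary differential equation with smooth coefficients in the finite-dimensional dual of $\Omega$. It vanishes at $t_0$, and hence at all times. ∎

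## References

Statement numbers refer to the arXiv versions.

[1] E. Beggs, *Noncommutative geodesics and the KSGNS construction*, J. Geom. Phys. 158 (2020), 103851; arXiv:1811.07601.

[2] E. Beggs and S. Majid, *Quantum geodesics in quantum mechanics*, J. Math. Phys. 65 (2024), 012101; arXiv:1912.13376.

[3] E. Beggs and S. Majid, *Quantum geodesic flows and curvature*, Lett. Math. Phys. 113 (2023), article 73; arXiv:2201.08244.

[4] E. Beggs and S. Majid, *Generally covariant quantum mechanics*, Lett. Math. Phys. 116 (2026), article 9; arXiv:2412.07757.

[5] E. Beggs and S. Majid, *Quantum Riemannian Geometry*, Grundlehren der mathematischen Wissenschaften 355, Springer, 2020.
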